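\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\LH}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\title{Geodesic foliations of the hyperbolic space\\ by a covering argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Godoy and Salvai: a surface in the space
of oriented geodesics of $\Hy$ is the space of leaves of a smooth foliation of
$\Hy$ exactly when it is a closed, connected, almost semidefinite submanifold,
and it is then diffeomorphic to the plane. We lift the surface to the unit
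tangent bundle. There the three conditions say that the foot point projection
is a proper local diffeomorphism with connected domain. It is therefore a
diffeomorphism, and its inverse is the vector field of the foliation. We also
obtain brief proofs of their results on nondegenerate foliations and on the
Gauss maps.

The argument is a noncompact version of one used by McKay for great circle
fibrations of spheres.
\end{abstract}

\section{Introduction}

\subsection{Geodesic foliations}

If the integral curves of a smooth unit vector field $V$ on a Riemannian
manifold are geodesics, they are said to form a smooth geodesic foliation. Such
a foliation can be regarded as a subset of the space of oriented geodesics, and
one would like to recognize the subsets that arise in this way. Gluck and Warner
\cite{GW} did this for $S^3$, and Salvai \cite{S09} for $\R^3$; see \cite{H} for
later work on the Euclidean case.

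For the hyperbolic space $\Hy$ the answer is due to Godoy and Salvai
\cite[Theorem 3.2]{GS}. It is expressed through two neutral metrics $g_\times$
and $g_K$ on the manifold $\LH$ of oriented geodesics, which were studied in
\cite{S07,GG}. The spaces of leaves are the closed connected surfaces
$\M\subset\LH$ such that $g_K$ is nonnegative on the $g_\times$-null vectors
tangent to $\M$. This is Theorem \ref{main} below, and our purpose is to
simplify its proof.

The only earlier proof known to us is the original one, which adapts \cite{S09}.
It studies on $\M$ the square distance $D$ from a point of $\Hy$. The Gauss
lemma and computations of the first and second variations show that each
critical point of $D$ is a strict local minimum with value zero. A global
argument, for which the reader is referred to \cite{S09}, then gives exactly one
critical point, and so exactly one geodesic of $\M$ through the given point. The
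smoothness of the resulting vector field is a further step.

\subsection{Foliations and covering maps}

We work instead with the set $E\subset T^1\Hy$ of velocities of the geodesics in
$\M$. The condition on the metrics means that the projection $E\to\Hy$ is a
local diffeomorphism. Since $E$ is closed and $T^1\Hy$ has compact fibers, this
projection is proper, and hence a covering map. Thus the existence, the
uniqueness and the smooth dependence of the leaf through a point follow together
from the simple connectivity of $\Hy$. No critical point theory is needed, and
no result of \cite{GS} or \cite{S09} is used.

The closest precedent is McKay's treatment of great circle fibrations of odd
dimensional spheres \cite[Proposition 1]{M}, where the circle bundle over a
compact submanifold of the Grassmannian is shown to cover the sphere. That
characterization goes back to Gluck, Warner and Yang \cite[Theorem 4.1]{GWY}.
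Related global inversion arguments are used by Godoy, Harrison and Salvai
\cite{GHS} for rays tangent to an umbilic hypersurface, and in \cite{ABMZ} for
geodesic motions of spheres. The elementary calculation with Jacobi fields in
Lemma \ref{local} is in substance already in \cite{GS}. Our contribution is to
observe that, once $\M$ is lifted to $T^1\Hy$, closedness does the work of
compactness, so that this is the only calculation required.

The theorem is proved in Section 3. In Section 4, on which that proof does not
depend, we treat the two remaining theorems of \cite{GS}.

\section{Preliminaries}

Manifolds are of class $C^\infty$, nonempty and without boundary. Submanifolds
are embedded, and \emph{closed} means closed as a subset. We take for $\Hy$ the
sheet $x_0>0$ of the hyperboloid $-x_0^2+x_1^2+x_2^2+x_3^2=-1$ in Minkowski
space. The geodesic with unit initial velocity $v$ at $p$ is
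$\gamma_v(s)=(\cosh s)\,p+(\sinh s)\,v$, and $[\gamma_v]\in\LH$ denotes its
oriented trajectory. There are two projections,
\[
\pi:T^1\Hy\to\Hy,\quad \pi(v)=\gamma_v(0),\qquad\qquad
\Pi:T^1\Hy\to\LH,\quad \Pi(v)=[\gamma_v].
\]
The first one is proper, being a sphere bundle. The second one is a submersion,
by the definition of the differentiable structure of $\LH$, and its fibers are
the curves $s\mapsto\dot\gamma(s)$. Along each of them the function
$v\mapsto dx_0(v)$ has derivative $x_0(\gamma(s))\geq1$. Hence
\begin{equation}\label{product}
T^1\Hy\to\LH\times\R,\qquad v\mapsto\bigl(\Pi(v),dx_0(v)\bigr)
\end{equation}
is a diffeomorphism. It identifies $\Pi^{-1}(\M)$ with $\M\times\R$, for every
subset $\M$ of $\LH$.

Let $\gamma=\gamma_v$ and let $\J_\gamma$ be the space of Jacobi fields along
$\gamma$ orthogonal to $\dot\gamma$. In a parallel frame they are given by
\begin{equation}\label{jacobi}
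J(s)=(\cosh s)\,J(0)+(\sinh s)\,J'(0).
\end{equation}
As usual, we identify the initial velocity of a curve $v(t)$ in $T^1\Hy$
starting at $v$ with the Jacobi field $\frac{d}{dt}\big|_0\gamma_{v(t)}$. Then
$T_vT^1\Hy=\R\dot\gamma\oplus\J_\gamma$. The first summand is the kernel of
$d\Pi_v$, which therefore identifies $\J_\gamma$ with $T_{[\gamma]}\LH$. In these
terms,
\begin{equation}\label{differentials}
d\Pi_v(c\dot\gamma+J)=J,\qquad\qquad d\pi_v(c\dot\gamma+J)=cv+J(0).
\end{equation}
The metrics $g_\times$ and $g_K$ of \cite{S07} are defined by the quadratic forms
\begin{equation}\label{norms}
\|J\|_\times=\langle\dot\gamma\times J,J'\rangle,\qquad\qquad
\|J\|_K=|J|^2-|J'|^2.
\end{equation}
Both expressions are constant along $\gamma$, since $J''=J$. Note that
$\|J\|_\times=0$ if and only if $J(0)$ and $J'(0)$ are linearly dependent.

Let $\M$ be the set of leaves of a geodesic foliation with unit vector field $V$.
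Its \emph{canonical differentiable structure} is the one for which
$\Pi\circ V:\Hy\to\M$ is a submersion. There is at most one such structure,
because submersions have local sections.

We use two standard facts from topology. The first is that a proper local
diffeomorphism $q:E\to N$ between connected manifolds is a covering map, and so
is a diffeomorphism if $N$ is simply connected. (The map $q$ is open and closed,
hence onto, and its fibers are finite. If $U_1,\dots,U_k$ are disjoint open
neighborhoods of the points over $y$, on each of which $q$ is injective, then
$\bigcap q(U_i)\setminus q(E\setminus\bigcup U_i)$ is an evenly covered
neighborhood of $y$.) The second is that a contractible surface is diffeomorphic
to $\R^2$. It serves only for the last assertion of Theorem \ref{main}, and
Remark \ref{plane} shows how to do without it.

\section{Global geodesic foliations of $\Hy$}

\begin{definition}[\cite{GS}]
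We call a submanifold $\M$ of $\LH$ \emph{almost semidefinite} if no vector $J$
tangent to $\M$ satisfies both $\|J\|_\times=0$ and $\|J\|_K<0$.
\end{definition}

\begin{theorem}[Godoy and Salvai]\label{main}
For a surface $\M$ whose underlying set lies in $\LH$, with no regularity assumed
of the inclusion, the following are equivalent.
\begin{enumerate}
\item[(a)] There is a smooth foliation of $\Hy$ by oriented geodesics whose space
of leaves, with its canonical differentiable structure, is $\M$.
\item[(b)] $\M$ is a submanifold of $\LH$, and it is closed, connected and almost
semidefinite.
\end{enumerate}
When they hold, $\M$ is diffeomorphic to $\R^2$.
\end{theorem}

The proof rests on the following reading of the definition.

\begin{lemma}\label{local}
Let $\M$ be a two dimensional submanifold of $\LH$ and let $E=\Pi^{-1}(\M)$. The
following are equivalent.
\begin{enumerate}
\item[(i)] $\M$ is almost semidefinite.
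\item[(ii)] No nonzero Jacobi field tangent to $\M$ vanishes at a point.
\item[(iii)] $\pi|_E:E\to\Hy$ is a local diffeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i)\,$\Leftrightarrow$\,(ii) Let $0\neq J\in\J_\gamma$. If $J(s)=0$, then
evaluating (\ref{norms}) at $s$ gives $\|J\|_\times=0$ and
$\|J\|_K=-|J'(s)|^2<0$. Conversely, if $\|J\|_\times=0$ and $\|J\|_K<0$, then
$J(0)=aJ'(0)$ with $|a|<1$, and by (\ref{jacobi}) the field $J$ vanishes where
$\tanh s=-a$.

(ii)\,$\Leftrightarrow$\,(iii) Let $v\in E$ and $\gamma=\gamma_v$. By
(\ref{differentials}) we have $T_vE=\R\dot\gamma\oplus T_{[\gamma]}\M$ and, as
$J(0)\perp v$, the kernel of $d\pi_v$ on this space is
$\{J\in T_{[\gamma]}\M : J(0)=0\}$. The equivalence follows, since $\dim E=3$ and
any point of a geodesic in $\M$ can be taken as $\gamma(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $E=\Pi^{-1}(\M)$, identified with $\M\times\R$ by (\ref{product}).

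\smallskip

(b)\,$\Rightarrow$\,(a) The set $E$ is a closed connected submanifold of
$T^1\Hy$. The map $\pi|_E$ is proper, because $\pi$ is proper and $E$ is closed,
and it is a local diffeomorphism by Lemma \ref{local}. Since $\Hy$ is simply
connected, it is a diffeomorphism. Its inverse $V:\Hy\to E$ is a smooth unit
vector field. If $[\gamma]\in\M$, then $\dot\gamma(s)$ is the point of $E$ over
$\gamma(s)$, that is, $\dot\gamma(s)=V(\gamma(s))$. So the geodesics in $\M$ are
integral curves of $V$. There are no others, as each point $p$ lies on
$\Pi(V(p))\in\M$. Finally, $\Pi\circ V:\Hy\to\M$ is a submersion, so the
differentiable structure of $\M$ is the canonical one.

\smallskip

(a)\,$\Rightarrow$\,(b) Now $E$ is the image of the vector field $V$ of the
foliation, which is a smooth section of $\pi$. Hence $E$ is a closed connected
three dimensional submanifold of $T^1\Hy$, and $\pi|_E$ is a diffeomorphism.
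Being a union of lines $\{\ell\}\times\R$, it is transverse to $\LH\times\{0\}$.
So the set $\M$ is a closed two dimensional submanifold of $\LH$, and it is
connected because $E$ is. For this submanifold structure $\Pi\circ V:\Hy\to\M$ is
a submersion, so it agrees with the canonical structure. By Lemma \ref{local},
$\M$ is almost semidefinite.

\smallskip

In either case $\M\times\R$ is diffeomorphic to $\Hy$. Thus $\M$ is a
contractible surface, and so it is diffeomorphic to $\R^2$.
\end{proof}

\begin{remark}\label{plane}
The last step can be done without the classification of surfaces. The
diffeomorphism $\pi|_E$ carries $\M\times\{0\}$ onto
$\Sigma=\{p: dx_0(V(p))=0\}$, a closed submanifold transverse to $V$. At a
critical point of $x_0|_\Sigma$, the form $dx_0$ vanishes on $T\Sigma$ and on $V$,
hence on the whole tangent space of $\Hy$. So the only critical point of the
proper function $x_0|_\Sigma$ is its nondegenerate minimum $o=(1,0,0,0)$, and the
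Morse lemma and the gradient flow give $\Sigma\cong\R^2$. Since
$x_0=\cosh d(o,\cdot)$, this is essentially the function used in \cite{GS}.

With this ending, the dimension matters only in the equivalence
(i)\,$\Leftrightarrow$\,(ii). Therefore the spaces of leaves of smooth geodesic
foliations of $\mathbb{H}^{n+1}$ are the closed connected $n$-dimensional
submanifolds of its space of oriented geodesics that satisfy (ii), and they are
diffeomorphic to $\R^n$.
\end{remark}

\section{Nondegenerate geodesic foliations of $\Hy$}

The projection $x\mapsto(x_1,x_2,x_3)/x_0$ takes $\Hy$ to the Klein model, the
open unit ball of $\R^3$, in which geodesics are chords. The Gauss maps
$\varphi^\pm:\LH\to S^2$ assign to an oriented chord its final and initial
endpoints. Thus $\varphi^\pm([\gamma_v])$ is the projection of the null vector
$\pi(v)\pm v$; in particular, these maps are smooth.

In this section we fix a smooth geodesic foliation of $\Hy$, with unit vector
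field $V$ and space of leaves $\M\subset\LH$.

\begin{definition}[\cite{GS}]
The foliation is \emph{semi-nondegenerate} if both maps $\varphi^\pm|_\M$ are
local diffeomorphisms, and \emph{nondegenerate} if $\nabla V$ has no eigenvector
outside $\R V$. The surface $\M$ is \emph{semidefinite} if $\|J\|_K>0$ for every
nonzero $J\in T\M$ with $\|J\|_\times=0$.
\end{definition}

\begin{theorem}[{\cite[Theorem 4.3]{GS}}]
\emph{(a)} Semi-nondegeneracy of the foliation is equivalent to semidefiniteness
of $\M$. \emph{(b)} Nondegeneracy is equivalent to definiteness of $g_\times$ on
$\M$.
\end{theorem}

\begin{proof}
(a) Let $J\in\J_\gamma$. Since $J(0)\perp\dot\gamma(0)$, the derivative of the
$\R^4$-valued function $v\mapsto\pi(v)\pm v$ in the direction $J$ is
$J(0)\pm J'(0)$. This vector is tangent to $\Hy$, so it is a multiple of a null
vector only if it is zero. Hence $d\varphi^\pm(J)=0$ if and only if
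$J'(0)=\mp J(0)$. By (\ref{norms}), the union of the two kernels is the set where
$\|J\|_\times=\|J\|_K=0$. As $\M$ is almost semidefinite, it is semidefinite
exactly when it has no nonzero tangent vector in that set.

(b) Let $\gamma=\gamma_{V(p)}$. For $u\perp V(p)$, the vector $dV_p(u)$ is the
Jacobi field $J\in\J_\gamma$ with $J(0)=u$ and $J'(0)=\nabla_uV$, and these fields
make up $T_{[\gamma]}\M$. So $g_\times$ is definite on this plane if and only if
$\nabla V$ has no eigenvector in $V(p)^\perp$. Finally, $\nabla V$ annihilates
$V(p)$ and preserves $V(p)^\perp$, so any eigenvector outside $\R V(p)$ projects
to an eigenvector in $V(p)^\perp$.
\end{proof}

The next proof keeps the idea of \cite{GS} that the leaves close to a given one
fill a region near its endpoint. In the Klein model this is an instance of the
inverse function theorem.

\begin{theorem}[{\cite[Theorem 4.6]{GS}}]
For a semi-nondegenerate foliation, each of the maps $\varphi^\pm|_\M$ is
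injective, and hence a diffeomorphism onto an open subset of $S^2$.
\end{theorem}

\begin{proof}
Fix $\ell_0\in\M$, put $\xi=\varphi^+(\ell_0)$ and define
\[
F:\M\times\R\to\R^3,\qquad F(\ell,t)=(1-t)\,\varphi^-(\ell)+t\,\varphi^+(\ell).
\]
At $(\ell_0,1)$ the differential of $F$ maps $T_{\ell_0}\M$ onto $T_\xi S^2$, and
maps $\partial_t$ to $\xi-\varphi^-(\ell_0)$, which is transverse to $S^2$. So
$F(U\times\R)$ is a neighborhood of $\xi$ in $\R^3$ for every neighborhood $U$ of
$\ell_0$ in $\M$. Its intersection with the open ball is the union of the leaves
in $U$. A leaf $\ell$ ending at $\xi$ therefore meets a leaf in $U$, and so
$\ell\in U$. Since $U$ is arbitrary, $\ell=\ell_0$. For $\varphi^-$, argue in the
same way at $(\ell_0,0)$.
\end{proof}

\end{document}
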